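\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\gw}[1]{\langle\, #1 \,\rangle}
\newcommand{\gww}[1]{\langle\!\langle\, #1 \,\rangle\!\rangle}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\tc}{\tilde c}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{Chern classes of symplectic bundles of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the rational vertical Chern classes of every Hamiltonian fibration with fibre $\CP^3$ or $\CP^4$ are given by the same formula as for the projectivization of a vector bundle. This determines the tautological rings of the Hamiltonian groups of these manifolds, and answers a question of Januszkiewicz and K\k{e}dra for these fibres. For fibre $\CP^n$ with $n$ arbitrary, we prove the formula for $c_{n-1}$.
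\end{abstract}

\section{Introduction}

Gromov \cite{Gr} proved that the symplectomorphism group of $\CP^2$ is homotopy equivalent to $PU(3)$. For $n\ge 3$, comparing the Hamiltonian group $\Ham(\CP^n)$ with $PU(n+1)$ is a long-standing problem. A basic part of it is to compare their characteristic classes.

Reznikov \cite{Re} showed that every rational cohomology class of $BPU(n+1)$ extends to $B\Ham(\CP^n)$. The extensions can be built from fibre integrals of powers of the coupling class. Further classes are obtained by allowing Chern classes of the vertical tangent bundle in the integrand (cf. \cite{JK}, \cite{KMc}). The problem considered here is whether these carry any additional information. A related question of Januszkiewicz and K\k{e}dra \cite[Section 5.2]{JK} asks whether the Todd genus and the $\chi_y$-genus are strictly multiplicative in Hamiltonian fibrations.

The Euler class gives nothing new, for topological reasons. The same is true of the first Chern class, by a result of Entov and Polterovich \cite{EP} based on the Seidel representation \cite{S} (see also \cite{Br}). For circle actions in dimension six, the Chern classes were determined by Tolman \cite{To}. As far as we know, the intermediate Chern classes of an arbitrary Hamiltonian $\CP^n$-bundle have not been determined for any $n\ge3$. In this paper we determine them for $n=3$ and $n=4$.

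Equip $\CP^n$ with the Fubini--Study form, and let $\pi:X\to B$ be a $\CP^n$-bundle over a connected CW complex. We call $\pi$ {\it symplectic} if its structure group is $\Symp(\CP^n)$, and {\it Hamiltonian} if its structure group is $\Ham(\CP^n)$. Let $T$ be the vertical tangent bundle and put $c_j:=c_j(T)\in H^{2j}(X;\Q)$. Choose a class $h\in H^2(X;\Q)$ which restricts to the hyperplane class of a fibre, for example $c_1/(n+1)$. By the Leray--Hirsch theorem,
\[
H^*(X;\Q)=H^*(B;\Q)[h]/(P(h)),\qquad P(x)=x^{n+1}+p_1x^n+\cdots+p_{n+1},
\]
with $p_i\in H^{2i}(B;\Q)$. Define classes $\tc_j\in H^{2j}(X;\Q)$ by
\begin{equation}\label{eqn:tc}
P(h+x)=\sum_{j=0}^n \tc_j\,x^{n+1-j}.
\end{equation}
They do not depend on the choice of $h$. If $X$ is the projectivization of a complex vector bundle, the Euler sequence gives $c_j=\tc_j$ for all $j$. Our main result is

\begin{thm}\label{thm:main}
Let $\pi:X\to B$ be a symplectic $\CP^n$-bundle with $n\ge3$.
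\begin{enumerate}
\item[(a)] We have $c_n=P'(h)$, $c_{n-1}=\frac12P''(h)$, and
\begin{equation}\label{eqn:main}
\tc_{n-1}\,(c_{n-2}-\tc_{n-2})=\tc_n\,(c_{n-3}-\tc_{n-3}).
\end{equation}
\item[(b)] If $n=3$, or if $n=4$ and $\pi$ is Hamiltonian, then $c_j=\tc_j$ for all $j$.
\end{enumerate}
\end{thm}

The {\it coupling class} is $u:=h+p_1/(n+1)$. It is the unique extension of the hyperplane class with $\pi_*u^{n+1}=0$. For $G=\Ham(\CP^n)$ or $\Symp(\CP^n)$, the {\it tautological ring} $\mathcal R^*(G)$ is the subring of $H^*(BG;\Q)$ generated by all the classes
\[
\pi_*\big(u^{a}\,c_1^{a_1}\cdots c_n^{a_n}\big)
\]
of the universal bundle.

\begin{cor}\label{cor:taut}
Let $G$ be $\Symp(\CP^3)$, $\Ham(\CP^3)$ or $\Ham(\CP^4)$. Then restriction is an isomorphism
\[
\mathcal R^*(G)\ \cong\ H^*(BPU(n+1);\Q)=\Q[p_2,\dots,p_{n+1}].
\]
Moreover the $\chi_y$-genus is strictly multiplicative for bundles with structure group $G$. That is, the fibre integral of the Hirzebruch class of $T$ lies in $H^0(B;\Q[y])$. In particular this holds for the Todd genus.
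\end{cor}

The proof uses fibrewise Gromov--Witten invariants. The polynomial $P$ determines these in genus $0$. We show that it then determines suitable invariants in genus $1$ and $2$, and we read off the Chern classes from the contribution of constant maps. That semisimple quantum cohomology determines higher genus invariants is an idea of Dubrovin--Zhang \cite{DZ} and Givental \cite{Gi}. It was carried out with tautological relations in genus $2$ by Liu \cite{L2}, and established in all genera by Teleman \cite{Te}. We prove directly the version for families which is needed here.

For $n\ge5$, Theorem~\ref{thm:main} does not determine $c_2,\dots,c_{n-2}$. We leave this case open, as well as the question of Januszkiewicz and K\k{e}dra for general fibres.

\section{Properties of fibrewise invariants}
\label{sec:GW}

Let $B$ be a closed connected oriented manifold, and let $\pi$ be a smooth symplectic $\CP^n$-bundle over $B$. We write $|a|$ for half the degree of a cohomology class $a$. Put
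\[
R^k:=H^{2k}(B;\C),\qquad R:=\bigoplus_kR^k,\qquad \cH:=H^{\rm even}(X;\C)=R[h]/(P(h)).
\]
The $R$-bilinear pairing $(a,b):=\pi_*(ab)$ on $\cH$ is perfect, since $\pi_*h^j=0$ for $j<n$ and $\pi_*h^n=1$. Let $\gamma^0,\dots,\gamma^n$ be the basis dual to $1,h,\dots,h^n$. The diagonal of $X\times_BX$ has class $\sum_\alpha h^\alpha\otimes\gamma^\alpha$.

For $2g-2+m>0$, $d\ge0$, $\xi\in H^{\rm even}(\Mb_{g,m};\C)$ and $a_i\in\cH$, there is a fibrewise Gromov--Witten invariant
\[
\gw{\xi;\,a_1,\dots,a_m}_{g,d}\in R .
\]
It is obtained by capping the virtual class of the space of degree $d$ stable maps to the fibres with the pull-backs of $\xi$ and of the $a_i$, and pushing forward to $B$. See \cite{Ru} and \cite{LO} for the construction. We omit $\xi$ when $\xi=1$. These invariants are $R$-multilinear, $S_m$-equivariant, and compatible with pull-back of bundles. We use the following standard properties, which are the Kontsevich--Manin axioms \cite{KM} for families.

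\begin{enumerate}
\item[(G1)] $\gw{\xi;a_1,\dots,a_m}_{g,d}$ lies in $R^k$, where
\[
k=|\xi|+\sum_i|a_i|-(n-3)(1-g)-m-(n+1)d .
\]
\item[(G2)] If $\xi$ is pushed forward by a gluing map, the invariant is given by the splitting or genus reduction formula, with $\sum_\alpha h^\alpha\otimes\gamma^\alpha$ inserted at each node.
\item[(G3)] If $\varphi$ forgets the last marked point, then
\[
\gw{\varphi^*\xi;a_1,\dots,a_m,1}_{g,d}=0,\qquad
\gw{\varphi^*\xi;a_1,\dots,a_m,h}_{g,d}=d\,\gw{\xi;a_1,\dots,a_m}_{g,d}.
\]
\item[(G4)] If $\mathbb E$ is the Hodge bundle, then
\[
\gw{\xi;a_1,\dots,a_m}_{g,0}=\pi_*\Big(a_1\cdots a_m\int_{\Mb_{g,m}}\xi\;e(\mathbb E^\vee\otimes T)\Big).
\]
\end{enumerate}

We will compare these invariants with a second system on the same ring $\cH$. Let $V$ be the universal bundle of rank $n+1$ on a Grassmannian, and consider $\mathbb P(V)$ with $h=c_1(\mathcal O(1))$. As the Grassmannian grows, the invariants of $\mathbb P(V)$ with insertions $h^\alpha$ stabilize to polynomials in $c_1(V),\dots,c_{n+1}(V)$. Substitute $p_i$ for $c_i(V)$ and extend $R$-multilinearly. We call the result the {\it model invariants}. Properties (G1)--(G4) are polynomial identities, so they survive the substitution, with $c_j$ replaced by $\tc_j$ in (G4). Modulo $R^{>0}$, both systems reduce to the ordinary invariants of $\CP^n$.

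Let $t=\sum_{\alpha=0}^nt^\alpha h^\alpha$, and identify $h^\alpha$ with the vector field $\partial/\partial t^\alpha$. For either system, define
\[
\gww{\xi;a_1,\dots,a_m}_g:=\sum_{l,d\ge0}\frac1{l!}\,\gw{\varphi_l^*\xi;\,a_1,\dots,a_m,t,\dots,t}_{g,d}\ \in R[[t]],
\]
where $\varphi_l$ forgets the last $l$ points. By (G1), finitely many $d$ contribute for each $l$. We extend these functions $R[[t]]$-multilinearly to vector fields. They again satisfy (G2). Let $\nabla$ be the connection with $\nabla h^\alpha=0$. The covariant derivative of the tensor $\gww{\xi;\,\cdots}_g$ along $v$ is $\gww{\varphi^*\xi;\,\cdots,v}_g$.

The quantum product and its covariant derivative are
\[
v\circ w:=\sum_\alpha\gww{v,w,\gamma^\alpha}_0\,h^\alpha,\qquad
C(v_1,v_2,v_3):=\sum_\alpha\gww{v_1,v_2,v_3,\gamma^\alpha}_0\,h^\alpha .
\]
The tensor $C$ is symmetric, and
\begin{equation}\label{eqn:leibniz}
\nabla_{v_1}(v_2\circ v_3)=(\nabla_{v_1}v_2)\circ v_3+v_2\circ(\nabla_{v_1}v_3)+C(v_1,v_2,v_3).
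\end{equation}
The Euler vector field is
\[
E:=(n+1)\frac{\partial}{\partial t^1}+\sum_\alpha(1-\alpha)\,t^\alpha\frac{\partial}{\partial t^\alpha}.
\]
We say that a series $f$ has {\it weight} $w$ if it is independent of $t^0$ and $Ef=wf$. By (G1) and (G3), the $R^k$-component of $\gww{\xi;h^{\alpha_1},\dots,h^{\alpha_m}}_g$ has weight
\begin{equation}\label{eqn:weight}
|\xi|+\sum_i\alpha_i-(n-3)(1-g)-m-k .
\end{equation}

In the rest of this section we work modulo $R^{>0}$, so that $\circ$ is the big quantum product of $\CP^n$. At $t=0$ the algebra is $\C[x]/(x^{n+1}-1)$. Hence there is a basis of orthogonal idempotents $e_0,\dots,e_n$ with coefficients in $\C[[t]]$, and $\sum_ie_i=1=\partial/\partial t^0$. The series $g_i:=(e_i,e_i)=(e_i,1)$ are invertible. We recall some standard facts about these idempotents.

\begin{lem}\label{lem:idem}
The coefficient of $h^\alpha$ in $e_i$ has weight $-\alpha$, and $g_i$ has weight $-n$. For every vector field $v$,
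\begin{equation}\label{eqn:Cee}
C(v,e_i,e_i)=(1-2e_i)\circ\nabla_ve_i .
\end{equation}
For $i\ne j$, the vector field $\nabla_{e_j}e_i$ equals $\nabla_{e_i}e_j$ and lies in the span of $e_i$ and $e_j$, and
\begin{equation}\label{eqn:Ceee}
e_i\circ C(e_j,e_j,e_j)=-\frac{e_j(g_i)}{2g_i}\,e_i .
\end{equation}
\end{lem}
{\bf Proof}:
The product is independent of $t^0$, hence so are the $e_i$. By \eqref{eqn:weight}, the operator $fh^\alpha\mapsto(Ef+\alpha f)h^\alpha$ is a derivation of $\circ$. It therefore annihilates idempotents. This gives the weights, since $g_i$ is the coefficient of $h^n$ in $e_i$.

Equation \eqref{eqn:Cee} follows by applying \eqref{eqn:leibniz} to $e_i\circ e_i=e_i$. Differentiating $e_i\circ e_j=0$ along $e_i$ and using \eqref{eqn:Cee}, we get
\[
(1-2e_i)\circ\nabla_{e_j}e_i=C(e_i,e_i,e_j)=-e_j\circ\nabla_{e_i}e_i-e_i\circ\nabla_{e_i}e_j .
\]
So $\nabla_{e_j}e_i$ lies in the span of $e_i$ and $e_j$, and has the same $e_i$-component as $\nabla_{e_i}e_j$. Exchanging $i$ and $j$ shows that the two vector fields are equal.

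Finally, $\sum_l\nabla_{e_j}e_l=0$ gives
\[
e_i\circ C(e_j,e_j,e_j)=e_i\circ\nabla_{e_j}e_j=-e_i\circ\nabla_{e_j}e_i=-\frac{(\nabla_{e_j}e_i,e_i)}{g_i}\,e_i ,
\]
which is \eqref{eqn:Ceee}.
$\Box$

\begin{lem}\label{lem:const}
Suppose that $f\in\C[[t]]$ has weight $w\neq0$ and that, for some $i$, we have $e_j(f)=0$ for all $j\ne i$. Then $f=0$.
\end{lem}
{\bf Proof}:
Since $\sum_je_j(f)=\partial f/\partial t^0=0$, we also have $e_i(f)=0$. So $f$ is constant, and $wf=Ef=0$.
$\Box$

\section{Proof of the main theorem}

We keep the assumptions of Section~\ref{sec:GW}, and compare the invariants of $\pi$ with the model invariants one genus at a time. In genus $0$ we use the reconstruction argument of \cite{KM}.

\begin{lem}\label{lem:g0}
The invariants $\gw{a_1,\dots,a_m}_{0,d}$ agree with the model invariants. In particular, the two systems have the same tensors $\circ$ and $C$.
\end{lem}
{\bf Proof}:
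For $d=0$ this follows from (G4). For $d>0$, consider $\gw{h^\alpha,v,w,\dots}_{0,d}$ with $m$ insertions. We use induction on $d$, then on $m$, then on $\alpha$.

Let $\alpha\le1$. If $m>3$, we apply (G3). If $m=3$, we may assume that $v$ and $w$ belong to $\{1,h,\dots,h^n\}$. By (G1) the invariant then lies in $R^k$ with $k\le(n+1)(1-d)\le0$, so it is determined by the fibre.

Let $\alpha\ge2$. The WDVV relation for the classes $h,h^{\alpha-1},v,w$ expresses
\begin{eqnarray*}
&&\gw{h^\alpha,v,w,\dots}_{0,d}+\gw{h,h^{\alpha-1},vw,\dots}_{0,d}\\
&&\qquad-\ \gw{h^{\alpha-1},hv,w,\dots}_{0,d}-\gw{h,v,h^{\alpha-1}w,\dots}_{0,d}
\end{eqnarray*}
in terms of invariants of degree less than $d$, in the same way for both systems. The last three terms agree by induction, so the first one does too.
$\Box$

\vspace{10pt}
Next we consider genus $1$.

\begin{lem}\label{lem:g1}
For $1\le m\le6$ and all $\xi\in H^*(\Mb_{1,m};\C)$, the functions $\gww{\xi;a_1,\dots,a_m}_1$ agree with those of the model.
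\end{lem}
{\bf Proof}:
Let $\omega(v)$ be the difference between the two versions of $\gww{v}_1$. By (G2), Getzler's relation \cite{Ge1} on $\Mb_{1,4}$ gives an equation for each system. We use it in the form written in \cite[Section 3]{L1}. The terms which involve only genus $0$ are the same for both systems by Lemma~\ref{lem:g0}. Subtracting, we obtain
\begin{eqnarray}
0&=&\sum\Big\{\,3\,(\nabla_{v_1\circ v_2}\omega)(v_3\circ v_4)-4\,(\nabla_{v_1\circ v_2\circ v_3}\omega)(v_4)\nonumber\\
&&\qquad-\ \omega\big(C(v_1\circ v_2,v_3,v_4)\big)+2\,\omega\big(C(v_1,v_2,v_3)\circ v_4\big)\Big\},\label{eqn:getzler}
\end{eqnarray}
where the sum is over the $24$ orderings of four arbitrary vector fields. Note that $\nabla\omega$ is symmetric.

Suppose that $\omega\ne0$. Let $k\ge0$ be the smallest integer for which some $\omega(h^\alpha)$ has a non-zero $R^k$-component. Applying a suitable linear function $R^k\to\C$ to these components gives a non-zero $1$-form $\bar\omega$ with coefficients in $\C[[t]]$. Since $k$ is minimal, $\bar\omega$ satisfies \eqref{eqn:getzler} for the tensors $\circ$ and $C$ of $\CP^n$.

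Take the four vector fields to be $e_i,e_i,e_j,e_j$ with $i\ne j$. Equation \eqref{eqn:getzler} becomes
\begin{eqnarray*}
0&=&24\,(\nabla_{e_j}\bar\omega)(e_i)-4\,\bar\omega\big(C(e_i,e_i,e_j)+C(e_i,e_j,e_j)\big)\\
&&+\ 24\,\bar\omega\big(e_j\circ C(e_i,e_i,e_j)+e_i\circ C(e_i,e_j,e_j)\big).
\end{eqnarray*}
Put $z:=\nabla_{e_j}e_i$. By Lemma~\ref{lem:idem},
\[
C(e_i,e_i,e_j)=(1-2e_i)\circ z,\qquad C(e_i,e_j,e_j)=(1-2e_j)\circ z,\qquad (e_i+e_j)\circ z=z .
\]
So the second term vanishes and the third term is $24\,\bar\omega(z)$. Therefore
\[
e_j\big(\bar\omega(e_i)\big)=0\qquad\text{for } j\ne i .
\]
By \eqref{eqn:weight}, $\bar\omega(h^\alpha)$ has weight $\alpha-1-k$, so $\bar\omega(e_i)$ has weight $-1-k$. Lemma~\ref{lem:const} gives $\bar\omega(e_i)=0$ for all $i$, a contradiction.

Hence $\omega=0$, and differentiation proves the lemma for $\xi=1$. For $m\le6$, the space $\Mb_{1,m}$ has no odd cohomology \cite{Ge3}, and its even cohomology is spanned by classes of strata \cite{Pe}. The general case now follows from (G2) and Lemma~\ref{lem:g0}.
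$\Box$

\vspace{10pt}
We now turn to genus $2$. Let $K_i\in H^2(\Mb_{2,m};\Q)$ be the pull-back of the cotangent line class of $\Mb_{2,1}$ by the map which keeps only the $i$-th point. Let $D_S$ be the boundary divisor whose general member has a rational component carrying exactly the points in $S$. For $i\in S$, the class $K_i$ restricts on $D_S$ to the class $K$ of the node on the genus $2$ side. The following relations hold on the open subsets $\mathcal M_{2,m}^{rt}$ of curves with rational tails, for $m=1,2,3$ respectively:
\begin{gather}
K_1^2=0,\qquad K_1K_2=2K_1D_{12},\label{eqn:MG}\\
2D_{12}D_{123}-2K_1D_{123}+(K_1-K_3)D_{12}+(K_1-K_2)D_{13}+(K_2-K_1)D_{23}=0.\label{eqn:BP}
\end{gather}
These are the restrictions of the relations of Mumford \cite{M}, Getzler \cite{Ge2} and Belorousski--Pandharipande \cite{BP} (see also \cite{Ta}).

\begin{lem}\label{lem:g2}
The function $\gww{K_1;a}_2$ agrees with that of the model.
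\end{lem}
{\bf Proof}:
For $m\le4$, let $[\xi;v_1,\dots,v_m]$ be the difference between the two versions of $\gww{\xi;v_1,\dots,v_m}_2$. The complement of $\mathcal M^{rt}_{2,m}$ is the union of the images of the gluing maps from $\Mb_{1,m+2}$ and from the products $\Mb_{1,r+1}\times\Mb_{1,m-r+1}$. By \cite[Corollaire 8.2.8]{D}, a class which vanishes on $\mathcal M^{rt}_{2,m}$ is a sum of push-forwards by these maps. So by (G2) and Lemma~\ref{lem:g1}, the bracket depends only on the restriction of $\xi$ to $\mathcal M^{rt}_{2,m}$.

Put $\theta(v):=[K_1;v]$. By \eqref{eqn:MG}, (G2) and differentiation,
\begin{eqnarray}
{}[K_1;v_1,v_2]&=&(\nabla_{v_2}\theta)(v_1),\nonumber\\
{}[K_1K_2;v_1,v_2]&=&2\,\theta(v_1\circ v_2),\label{eqn:basic}\\
{}[K_1K_2;v_1,v_2,v_3]&=&2\,(\nabla_{v_3}\theta)(v_1\circ v_2)+2\,\theta\big(C(v_1,v_2,v_3)\big).\nonumber
\end{eqnarray}

We pull back \eqref{eqn:BP} to $\mathcal M^{rt}_{2,4}$, multiply it by $K_4$, and insert vector fields $v,v,v,w$. In the following, $v^2$ and $v^3$ are quantum powers. For $\xi\in H^4(\Mb_{2,3};\Q)$, write
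\[
\Lambda(\xi):=[K_4\,\varphi^*\xi;\,v,v,v,w].
\]
The pull-back of a stratum is the sum of the strata obtained by placing the fourth point on one of its components. Using (G2), equation \eqref{eqn:basic} and $K_i^2=0$, we find
\begin{eqnarray*}
\Lambda(D_{12}D_{123})&=&(\nabla_{v^3}\theta)(w)+\theta\big(C(v^2,v,w)\big)+\theta\big(v\circ C(v,v,w)\big),\\
\Lambda(K_1D_{123})&=&2\,\theta\big(w\circ C(v,v,v)\big),\\
\Lambda(K_1D_{12})&=&2\,(\nabla_v\theta)(v^2\circ w)+2\,\theta\big(C(v^2,v,w)\big),\\
\Lambda(K_3D_{12})&=&2\,(\nabla_{v^2}\theta)(v\circ w)+2\,\theta\big(C(v^2,v,w)\big)+2\,\theta\big(v\circ C(v,v,w)\big).
\end{eqnarray*}
The last three terms of \eqref{eqn:BP} contribute equally. After dividing by $2$, we obtain
\begin{eqnarray}
0&=&(\nabla_{v^3}\theta)(w)-3\,(\nabla_{v^2}\theta)(v\circ w)+3\,(\nabla_v\theta)(v^2\circ w)\nonumber\\
&&+\ \theta\big(C(v^2,v,w)-2\,v\circ C(v,v,w)-2\,w\circ C(v,v,v)\big).\label{eqn:theta}
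\end{eqnarray}

Suppose that $\theta\ne0$. As in the previous proof, its lowest non-zero component, say in $R^k$, gives a non-zero $1$-form $\bar\theta$ which satisfies \eqref{eqn:theta} for the tensors of $\CP^n$. Take $v=e_j$ and $w=e_i$ with $i\ne j$. Since $(1-2e_j)\circ(1-2e_j)=1$, Lemma~\ref{lem:idem} gives
\[
(1-2e_j)\circ C(e_j,e_j,e_i)=\nabla_{e_i}e_j=\nabla_{e_j}e_i .
\]
Together with \eqref{eqn:Ceee}, this reduces \eqref{eqn:theta} to
\[
0=(\nabla_{e_j}\bar\theta)(e_i)+\bar\theta(\nabla_{e_j}e_i)+\frac{e_j(g_i)}{g_i}\,\bar\theta(e_i)
=\frac1{g_i}\,e_j\big(g_i\,\bar\theta(e_i)\big).
\]
By \eqref{eqn:weight}, $\bar\theta(h^\alpha)$ has weight $\alpha+n-3-k$, so $g_i\,\bar\theta(e_i)$ has weight $-3-k$. Lemma~\ref{lem:const} gives $\bar\theta(e_i)=0$ for all $i$, a contradiction.
$\Box$

\vspace{10pt}
\noindent
{\bf Proof of Theorem~\ref{thm:main}}:
By the Leray--Hirsch theorem, each identity in (a) asserts the vanishing of finitely many rational cohomology classes of $B$, which are natural under pull-back. By Thom's theorem, $H_*(B;\Q)$ is spanned by images of fundamental classes of closed oriented manifolds. A symplectic bundle over a manifold is isomorphic to a smooth one. So to prove (a) we may assume that we are in the setting of Section~\ref{sec:GW}.

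The Euler class $c_n$ is the restriction of the class of the fibrewise diagonal to the diagonal. It therefore equals $\sum_\alpha h^\alpha\gamma^\alpha$. The same formula holds in the model, so $c_n=\tc_n=P'(h)$.

Now set $t=0$ in Lemmas~\ref{lem:g1} and~\ref{lem:g2}. For homogeneous $a$, different $d$ contribute to different graded pieces of $R$. Hence $\gw{a}_{1,0}$ and $\gw{K_1;a}_{2,0}$ agree with the model invariants for all $a\in\cH$. By (G4),
\[
\gw{a}_{1,0}=-\frac1{24}\,\pi_*(a\,c_{n-1}).
\]
Since the pairing is perfect, $c_{n-1}=\tc_{n-1}=\frac12P''(h)$.

In genus $2$, let $x_1,\dots,x_n$ be the Chern roots of $T$ and let $\lambda_i=c_i(\mathbb E)$. Then
\[
e(\mathbb E^\vee\otimes T)=\prod_{i=1}^n(x_i^2-\lambda_1x_i+\lambda_2).
\]
The component of this class in $H^6(\Mb_2)\otimes H^*(X)$ is
\[
-\lambda_1^3\,c_nc_{n-3}-\lambda_1\lambda_2\,(c_{n-1}c_{n-2}-3c_nc_{n-3}).
\]
By \cite{M}, $\int_{\Mb_2}\lambda_1^3=2\int_{\Mb_2}\lambda_1\lambda_2=\frac1{2880}$. The class $K_1$ has degree $2$ on the fibres of $\Mb_{2,1}\to\Mb_2$. Thus
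\[
\gw{K_1;a}_{2,0}=\frac1{2880}\,\pi_*\big(a\,(c_nc_{n-3}-c_{n-1}c_{n-2})\big).
\]
It follows that $c_nc_{n-3}-c_{n-1}c_{n-2}=\tc_n\tc_{n-3}-\tc_{n-1}\tc_{n-2}$, which gives \eqref{eqn:main}. This proves (a).

For (b), note that $c_j$ and $\tc_j$ both restrict to $\binom{n+1}{j}h^j$ on a fibre. So we can write
\[
c_1-\tc_1=b,\qquad c_2-\tc_2=b_1h+b_2,
\]
with $b,b_1\in H^2(B;\Q)$ and $b_2\in H^4(B;\Q)$.

If $n=3$, only $c_1$ remains to be determined. Equation \eqref{eqn:main} reads $b\,\tc_2=0$. Multiplying by $h$ and applying $\pi_*$ gives $6b=0$.

Let $n=4$ and let $\pi$ be Hamiltonian. The class $b=c_1-(n+1)u$ is pulled back from
\[
H^2(B\Ham(\CP^n);\Q)=\mathrm{Hom}(\pi_1\Ham(\CP^n),\Q).
\]
The corresponding homomorphism is, up to a non-zero factor, Polterovich's mixed action--Maslov homomorphism \cite{Po}. This homomorphism vanishes for $\CP^n$ (see \cite{EP}, \cite{Br}). Hence $b=0$, and \eqref{eqn:main} reads
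\[
(b_1h+b_2)\,\tc_3=0 .
\]
We have $\pi_*\tc_3=0$ and $\pi_*(h\,\tc_3)=10$. Applying $\pi_*$ gives $b_1=0$. Multiplying by $h$ and applying $\pi_*$ then gives $b_2=0$.
$\Box$

\vspace{10pt}
\noindent
{\bf Proof of Corollary~\ref{cor:taut}}:
Apply Theorem~\ref{thm:main} to the universal bundle with $h=u$, so that $p_1=0$. The relation $P(u)=0$ gives
\[
\sum_{j\ge0}\pi_*u^{n+j}=(1+p_2+\cdots+p_{n+1})^{-1}.
\]
So the classes $\pi_*u^a$ generate the same ring as $p_2,\dots,p_{n+1}$. Since each $c_j=\tc_j$ is a polynomial in $u$ and the $p_i$, this ring is all of $\mathcal R^*(G)$. The classes $p_2,\dots,p_{n+1}$ restrict to free polynomial generators of $H^*(BPU(n+1);\Q)\cong H^*(BSU(n+1);\Q)$. This proves the first assertion.

The fibre integral of the Hirzebruch class of $T$ is therefore given by the same power series in the $p_i$ as for the bundles $\mathbb P(V)$ over Grassmannians. For these bundles, the Grothendieck--Riemann--Roch theorem identifies it with
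\[
\sum_{p,q}(-1)^qy^p\,\mathrm{ch}(R^q\pi_*\Omega^p_\pi)=\sum_{p=0}^n(-y)^p ,
\]
because $R^q\pi_*\Omega^p_\pi$ is trivial of rank one for $p=q$ and vanishes otherwise. This proves the second assertion.
$\Box$

\end{document}
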